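\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sumthm}[thm]{Summary Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lmut}{\mathbb{L}}
\newcommand{\sod}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
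\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}

\begin{document}

\title{Window shifts for arbitrary wall crossings, and factorizations of spherical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Shipman proved that the window shift of a balanced GIT wall crossing is a mutation, and is the twist of a spherical functor supported on the exceptional locus. We consider an arbitrary wall crossing between smooth Deligne--Mumford quotients, or an arbitrary flop of smooth varieties, together with any derived equivalence extending the birational map. We show that every sufficiently long window shift has the same two properties. This can fail for short shifts.

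We also prove a converse to their factorization theorem, which classifies the factorizations of a balanced window shift in terms of semiorthogonal decompositions of the critical locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to mirror symmetry, the two sides of a flop should be related by many derived equivalences, one for each path joining two large volume limits in a moduli space. Two such equivalences should differ by monodromy around a discriminant, and this monodromy should be a spherical twist \cite{ST,AL} built from objects on the exceptional locus. For flops arising from geometric invariant theory (GIT), the theory of grade restriction windows \cite{HL,BFK} makes it possible to test this prediction.

Halpern-Leistner and Shipman \cite{HLS} confirmed it for a crepant \emph{balanced} wall crossing $X^{ss}_-/G\dashrightarrow X^{ss}_+/G$. Here the unstable strata on the two sides flow to one critical locus $Z/L$ under opposite one-parameter subgroups. They showed that two consecutive window equivalences differ by the twist $\Phi_w$ of a spherical functor $f_w:\D^b(Z/L)_w\to \D^b(X^{ss}_-/G)$, and that spherical twists are the same thing as mutations of four-periodic semiorthogonal decompositions. They also factored $\Phi_w$ along any full exceptional collection on $Z/L$, when $\omega_{X/G}|_Z$ is trivial.

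Their first theorem has since been extended to quasi-symmetric representations by \v{S}penko and Van den Bergh \cite{SV}, using the windows of \cite{HSa}. There are analogues for flops of curves \cite{DW,BB}, for flops whose equivalences are given by pulling and pushing along a common roof \cite{Ba2}, and for derived Grassmannian flops \cite{JZ}. See \cite{BKS,Do} for the interpretation by perverse schobers, and \cite{GLO} for periodicity in some non-crepant wall crossings. Each of these results uses a particular description of the equivalence. At the other extreme, Segal \cite{Se} showed that every autoequivalence is a spherical twist, but his spherical functor is supported on the whole variety. The geometric content of the prediction therefore lies in the support.

We prove that no description of the equivalence is needed. Let $Y_-\to Y_0\leftarrow Y_+$ be either a flop of smooth varieties or a GIT wall crossing between smooth Deligne--Mumford quotients. In the second case we assume nothing about the unstable strata, and the variety being acted on may be singular along the wall. Let $U$ be the common open substack, and let $\ell$ be the line bundle defining the wall crossing, which is relatively ample on $Y_+$. Given an equivalence $\psi:\D^b(Y_-)\to\D^b(Y_+)$, we put
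\[
\psi^{(N)}:=(\ell^N\otimes)\circ\psi\circ(\ell^{-N}\otimes).
\]
If $\psi$ comes from a window, then $\psi^{(N)}$ comes from the translate of that window by $\ell^N$. We therefore call $(\psi^{(N)})^{-1}\psi$ the \emph{window shift of length $N$}.

\begin{sumthm}[long window shifts are spherical twists]\label{sum1}
Let $\psi$ be any equivalence extending the identity of $U$ (Definition \ref{def:extends}). For every sufficiently large $N$, the window shift $(\psi^{(N)})^{-1}\psi$ is the twist of a conservative spherical functor $S:\cA\to\D^b(Y_-)$ supported on $Y_-\setminus U$. The category $\cA$ consists of the perfect modules over a noncommutative square-zero extension of an infinitesimal neighborhood of $Y_-\setminus U$ (Theorem \ref{thm:main}).

Consequently $\psi$ and $(\psi^{(N)})^{-1}$ are the two mutation functors of a four-periodic semiorthogonal decomposition (Corollary \ref{cor:mutation}). For $N=1$ there need not be any spherical functor with this twist and this support, even for the Atiyah flop (Example \ref{ex:atiyah}).
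\end{sumthm}

The theorem takes $\psi$ as given and does not address its existence. In the balanced case, \cite{HLS} remains more precise for the particular equivalences considered there, since it treats a single step and has a smooth source category.

The proof compares the kernel of the inverse window shift with a high power of an ideal sheaf. The two differ by an error which stays bounded as $N$ grows, and such an error can be absorbed into a square-zero extension. This strategy was suggested by Burklund's theorem \cite{Bu} that quotients by high powers acquire multiplicative structures, though we do not use his results.

In the second half of the paper we return to balanced wall crossings and ask whether the factorizations found in \cite{HLS} are the only ones.

\begin{sumthm}[factorizations are exceptional collections]\label{sum2}
Consider a crepant balanced wall crossing with one stratum. Assume that $Y=X^{ss}_-/G$ has trivial generic stabilizer and that $\dim H^0(Y,\cO_Y)\geq 2$, where $\dim$ denotes Krull dimension. If
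\[
\Phi_w\simeq T_{B_1}\circ\cdots\circ T_{B_n},\qquad n\geq 1,
\]
for spherical objects $B_i$, then $B_i\simeq f_w(A_i)$ for a full exceptional collection $\D^b(Z/L)_w=\sod{A_1,\dots,A_n}$ (Theorem \ref{thm:objects}). The bound on the dimension is sharp (Example \ref{ex:K3}).

Without these two assumptions, the factorizations of $\Phi_w$ into twists of arbitrary spherical functors which respect the natural map $\id\to\Phi_w$ are classified by the semiorthogonal decompositions satisfying the criterion of \cite[Theorem 4.14]{HLS} (Theorem \ref{thm:factor} and Proposition \ref{prop:cotwist}).
\end{sumthm}

In particular $n$ is the rank of $K_0(\D^b(Z/L)_w)$. So the number of factors, which \cite{HLS} compares with an intersection multiplicity of the discriminant, is an invariant of $\Phi_w$. The proof uses Barbacovi's gluing of spherical functors \cite{Ba1}, and an obstruction argument in the spirit of the work of Seidel \cite{Sei} and Segal \cite{Se} on noncommutative divisors.

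\section{Spherical functors and monads}\label{sect:background}

We work over an algebraically closed field $k$ of characteristic $0$. Categories are small, idempotent complete, pretriangulated dg categories. Functors are extended continuously to ind-completions, and morphisms and $\Ext$ groups between functors are computed in the derived category of bimodules. We write $S^L$ and $S^R$ for the adjoints of $S$.

Our stacks are quotients of quasiprojective schemes by linearized actions of reductive groups. For such a stack $Y$, let $\QCoh(Y)$ be the unbounded derived category. Its continuous endofunctors form the monoidal category $\QCoh(Y\times Y)$ \cite{BFN}, and the monoidal functor $\Delta_*$ sends an object to the kernel of tensoring with it.

A functor $S:\cA\to\cG$ with both adjoints has a cotwist $F_S$ and a twist $T_S$, defined by triangles
\[
\id\to S^RS\to F_S,\qquad SS^R\to\id\xrightarrow{s_S}T_S .
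\]
It is \emph{spherical} if both are equivalences. By \cite[Theorem 5.1]{AL}, this holds if and only if $T_S$ is an equivalence and the canonical map $S^LT_S[-1]\to S^R$ is an isomorphism. A \emph{spherical object} is a nonzero object $B$ for which the functor $\D^b(k)\to\cG$, $k\mapsto B$, is spherical. A functor to $\D^b(Y)$ is \emph{supported} on a closed subset if all of its values are.

For a spherical functor we have $T_SS\simeq SF_S[1]$. Taking left adjoints in the second triangle gives
\begin{equation}\label{eqn:unit}
T_S^{-1}\to\id\to SS^L ,
\end{equation}
in which the second map is the unit. Compose \eqref{eqn:unit} with $T_S^r$ and use the adjunction $\Hom(H,H'S^L)=\Hom(HS,H')$. This gives exact sequences
\begin{equation}\label{eqn:sections}
\Hom(\id,T_S^{r-1})\to\Hom(\id,T_S^r)\to\Ext^r(S,SF_S^r),
\end{equation}
whose first map is composition with $T_S^{r-1}s_S$.

\begin{thm}[{\cite[Theorems 3.11 and 3.15]{HLS}, see also \cite{DKSS}}]\label{thm:HLS}
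Given semiorthogonal decompositions
\begin{equation}\label{eqn:periodic}
\cC=\sod{\cA,\cB}=\sod{\cB,\cA'}=\sod{\cA',\cB'}=\sod{\cB',\cA},
\end{equation}
with inclusions $i_\bullet$, the functor $i_\cB^Li_\cA$ is spherical. Its twist is the composition of left mutations $\lmut_{\cA'}\lmut_\cA$, and its cotwist is $i_\cA^Ri_{\cA'}i_{\cA'}^Ri_\cA[1]$. Every spherical functor is of this form.
\end{thm}

We will produce spherical functors from monads. Versions of the next lemma appear in \cite{Se}, \cite{Ch} and \cite[Appendix A]{Ok}. We include a proof of the form that we need.

\begin{lem}\label{lem:monad}
Let $M$ be an associative algebra in continuous endofunctors of $\Ind\cG$, and suppose that the fiber $I$ of its unit $u:\id\to M$ is an equivalence. Let $\cA$ be the category of compact $M$-modules in $\Ind\cG$. Then the forgetful functor $S:\cA\to\cG$ is conservative and spherical, and $T_S\simeq I^{-1}$.
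\end{lem}

\begin{proof}
The forgetful functor on all modules is continuous and conservative, so the free modules $S^L(x)$ with $x\in\cG$ are compact generators. Since $SS^L=M$ preserves compact objects, so does $S$. Hence $S^R$ is continuous.

Put $J=I[1]$, and consider the triangle $\id\xrightarrow{u}M\xrightarrow{\pi}J\xrightarrow{\partial}\id[1]$. Taking right adjoints shows that $T_S\simeq I^{-1}$. Composing the resulting triangle with $J$ gives
\[
\id\xrightarrow{u'}SS^RJ\xrightarrow{\pi'}J\xrightarrow{\partial'}\id[1].
\]
Let $\phi:S^L\to S^RJ$ be adjoint to $\pi$, so that $\pi'\circ S\phi=\pi$. We also have $S\phi\circ u=u'$, because both sides correspond to $\pi$ under the adjunction between $SS^L$ and $SS^R$. The last identity says that $\phi$ is the canonical map $S^LT_S[-1]\to S^R$ composed with $J$. It remains to show that $S\phi$ is an isomorphism.

Complete $(\id,S\phi)$ to a morphism of triangles by some $\alpha\in\End(J)$. Then $\alpha\pi=\pi$ and $\partial'\alpha=\partial$. It follows that $\alpha-1=\gamma\partial=\gamma\partial'\alpha$ for some $\gamma$, so $(1-\gamma\partial')\alpha=1$. The ring $\End(J)\simeq\End(\id)$ is commutative. Hence $\alpha$ is invertible, and so is $S\phi$.
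\end{proof}

\section{Window shifts for arbitrary wall crossings}\label{sect:shifts}

In this section $Y_-$ and $Y_+$ are smooth, irreducible, separated Deligne--Mumford stacks, with proper morphisms to a quasiprojective variety $Y_0$. We are given an open subset of $Y_0$ whose preimages in $Y_\pm$ are identified, over $Y_0$, with one nonempty stack $U$. We are also given a line bundle on each of $Y_\pm$ and an isomorphism between them over $U$. Both line bundles are denoted $\ell$.

Let $\tilde Y$ be the normalization of $Y_-\times Y_+$ in $U$. It is finite over $Y_-\times Y_+$ and contains $U$ as a dense open substack. The line bundle $\cL=\ell^{-1}\boxtimes\ell$ on $\tilde Y$ has a canonical trivialization over $U$.

\begin{defn}\label{def:wall}
These data form a \emph{wall crossing} if
\begin{enumerate}
\item a positive power of $\ell$ descends to a line bundle on the coarse space of $Y_+$ which is ample over $Y_0$, and
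\item the trivialization extends to an isomorphism $\cL\simeq\cO_{\tilde Y}(-D)$, where $D$ is an effective Cartier divisor with support $\tilde Y\setminus U$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:examples}
The following are wall crossings.
\begin{enumerate}
\item[(i)] Let a reductive group $G$ act on an irreducible projective-over-affine variety $X$. Let $L_0$ be $G$-ample, let $\ell$ be an equivariant line bundle, and put $L_\pm=L_0\pm\epsilon\ell$ for small $\epsilon>0$. Assume that $X^s(L_0)\neq\emptyset$ and that $X^{ss}(L_\pm)=X^s(L_\pm)$ are smooth. Take $Y_\pm=X^{ss}(L_\pm)/G$, $Y_0=X^{ss}(L_0)/\!\!/G$ and $U=X^s(L_0)/G$.
\item[(ii)] Let $Y_\pm\to Y_0$ be small projective birational morphisms from smooth varieties to a normal variety. Let $\ell$ be relatively ample on $Y_+$, with relatively antiample strict transform on $Y_-$. Take $U$ to be the locus over which both morphisms are isomorphisms.
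\end{enumerate}
\end{lem}

\begin{proof}
In case (i), $Y_\pm$ is the GIT quotient of $X^{ss}(L_0)$ by $\ell^{\pm1}$ relative to $Y_0$ \cite{Th}. So condition (1) holds in both cases.

Take a point of $\tilde Y$, with images $y_\pm\in Y_\pm$ and $y_0\in Y_0$. Over an affine neighborhood of $y_0$ there are sections $x_\pm$ of $\ell^{\pm r}$, for some $r>0$, with $x_\pm(y_\pm)\neq0$. In case (i) we take invariant sections on the preimage in $X^{ss}(L_0)$. In case (ii) each section extends to the other side by smallness. The section $x_-\boxtimes x_+$ generates $\cL^r$ near our point, and the trivialization sends it to the regular function $x_-x_+$ on the chosen neighborhood of $y_0$. Since $\tilde Y$ is normal, $\cL=\cO(-D)$ with $D$ effective and disjoint from $U$.

Suppose that our point is not on $D$, so that $x_-x_+$ does not vanish at $y_0$. In case (i), every point of $X^{ss}(L_0)$ over $y_0$ is then $L_+$-semistable and has finite stabilizer, so these points are $L_0$-stable. In case (ii), $\ell^r$ is trivial near both fibers, so both morphisms are finite, and hence isomorphisms, near $y_0$. In both cases the point lies in $U$.
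\end{proof}

\begin{defn}\label{def:extends}
An equivalence $\psi:\D^b(Y_-)\to\D^b(Y_+)$ \emph{extends the identity of $U$} if the kernels of $\psi$ and $\psi^{-1}$ are bounded coherent complexes, are supported set-theoretically on the fiber product over $Y_0$, and restrict to $\Delta_*\cO_U$ on $U\times U$. We use the same term for autoequivalences of $\D^b(Y_-)$.
\end{defn}

This class of equivalences is closed under composition. The kernels may have any number of nonzero cohomology sheaves. It costs nothing to state our result for two equivalences at once.

\begin{thm}\label{thm:main}
Given a wall crossing, let $\psi,\psi':\D^b(Y_-)\to\D^b(Y_+)$ be equivalences extending the identity of $U$. There is an $N_0$ such that for every $N\geq N_0$ there is a conservative spherical functor $S:\cA\to\D^b(Y_-)$, supported on $Y_-\setminus U$, with
\[
T_S\simeq(\psi^{(N)})^{-1}\circ\psi'.
\]
One can take $\cA$ to be the category of compact modules over an algebra in $\QCoh(Y_-\times Y_-)$ which is a square-zero extension of $\Delta_*\cO_E$, for a closed substack $E$ with support $Y_-\setminus U$.
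\end{thm}

We prove this in Section \ref{subsect:proof}, after establishing a criterion which involves only one stack.

\subsection{Uniform bounds for torsion complexes}

Let $W$ be a smooth Deligne--Mumford stack of dimension $d$, and let $\fa\subset\cO_W$ be a coherent ideal. We call $Q\in\D^b(W)$ \emph{$c$-small} if its cohomology sheaves lie in degrees $[-c,c]$ and are annihilated by $\fa^c$. Shifts by one, cones and derived duals of $c$-small complexes are $c'$-small, where $c'$ depends only on $c$ and $d$.

The next two lemmas are variations on the Artin--Rees lemma. What matters is that their constants do not depend on $Q$.

\begin{lem}\label{lem:AR}
Fix a coherent sheaf $P$ and an integer $c\geq1$. There is an $e$ such that for all $n\geq0$ and all $c$-small $Q$, the inclusion $\fa^{n+e}P\subset\fa^nP$ induces zero maps
\begin{gather*}
\fa^{n+e}P\otimes^LQ\to\fa^nP\otimes^LQ,\\
\Hom(Q,\fa^{n+e}P)\to\Hom(Q,\fa^nP),\qquad \Hom(\fa^nP,Q)\to\Hom(\fa^{n+e}P,Q).
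\end{gather*}
\end{lem}

\begin{proof}
Let $i:V(\fa^c)\to W$ be the inclusion. For each $j$, the sheaves $H_n=\Tor_j(\fa^nP,\cO/\fa^c)$ form a finitely generated graded module over the Rees algebra $\bigoplus\fa^n$, and they vanish for $j>d$. Choose $n_0$ so that all these modules are generated in degrees at most $n_0$. For $n\geq n_0$, the sheaf $H_{n+c}$ is then locally spanned by the images of the multiplication maps $h:H_n\to H_{n+c}$ with $h\in\fa^c$. The composition of such a map with the transition map $H_{n+c}\to H_n$ is ordinary multiplication by $h$, which is zero. Hence $Li^*(\fa^{n+n_0+c}P)\to Li^*(\fa^nP)$ vanishes on cohomology sheaves for every $n\geq0$.

Consider $d+1$ composable maps between complexes with cohomology in $[-d,0]$, each vanishing on cohomology sheaves. Their composition is zero, since the composition of the first $j$ of them factors through $\tau_{\leq-j}$. So for $e_0=(d+1)(n_0+c)$, the map $Li^*(\fa^{n+e_0}P)\to Li^*(\fa^nP)$ is zero. By the projection formula, the first assertion holds with $e_0$ whenever $Q$ is a sheaf annihilated by $\fa^c$.

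Now suppose that $Q'\to Q\to Q''$ is a triangle, and that the first assertion holds for $Q'$ with $e'$ and for $Q''$ with $e''$. Then $\fa^{n+e'+e''}P\otimes^LQ\to\fa^{n+e'}P\otimes^LQ$ lifts to $\fa^{n+e'}P\otimes^LQ'$. So the assertion holds for $Q$ with $e'+e''$. Thus $(2c+1)e_0$ works for all $c$-small $Q$.

The other two assertions follow from the first, applied to $Q^\vee$ with a larger $c$. Indeed, $\Hom(Q,-)=\Hom(\cO,-\otimes^LQ^\vee)$ and $\Hom(-,Q)=\Hom(-\otimes^LQ^\vee,\cO)$.
\end{proof}

\begin{lem}\label{lem:thickening}
For each $c\geq1$ there is a $t$ with the following property. Let $P$ be any coherent sheaf annihilated by $\fa^c$, and let $Q$ be $c$-small. Then every morphism $P\to Q$ in $\D^b(W)$ is isomorphic, under $P$, to the pushforward of a morphism $P\to Q'$ in $\D^b(V(\fa^t))$.
\end{lem}

\begin{proof}
The fiber of $P\to Q$ is $c'$-small, with $c'$ depending only on $c$. Represent its map to $P$ by a chain map $V^\bullet\to P$, where $V^\bullet$ is a complex of vector bundles in degrees at most $c'$. After canonical truncation we may assume that $V^\bullet$ lies in degrees $[-c'-d,c']$. Its lowest term is still locally free, because $W$ is smooth of dimension $d$.

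Apply Lemma \ref{lem:AR} to $\cO_W$ and $c'$. We get an $e$ such that $\fa^{n+e}V^\bullet\to\fa^nV^\bullet$ vanishes on cohomology for all $n\geq0$. Put $t_j=c+e(j+c'+d+1)$, and define a subcomplex of $V^\bullet$ by
\[
V_0^j=\fa^{t_j}V^j+\mathrm{d}(\fa^{t_{j-1}}V^{j-1}).
\]
A cocycle in $\fa^{t_j}V^j$ lies in $\mathrm{d}(\fa^{t_{j-1}}V^{j-1})$, so $V_0^\bullet$ is acyclic. It maps to zero in $P$, because $t_0\geq c$. The terms of $V^\bullet/V_0^\bullet$ are annihilated by $\fa^t$, where $t=t_{c'}$. We take $Q'=\Cone(V^\bullet/V_0^\bullet\to P)$.
\end{proof}

\subsection{Kernels close to a power of an ideal}

Let $Y$ be a smooth separated Deligne--Mumford stack, and let $\cJ\subset\cO_Y$ be a coherent ideal. We apply the lemmas above to $W=Y\times Y$ and the ideal $\fa$ of $V(\cJ)\times V(\cJ)$. The sheaf $\Delta_*\cO_Y$ is coherent, and $\fa^n\Delta_*\cO_Y=\Delta_*\cJ^n$.

\begin{defn}
A kernel $I\in\D^b(Y\times Y)$ is \emph{$c$-close to $\cJ^n$} if $\tau_{<0}I$ and $\tau_{>0}I$ are $c$-small, and there is a map $\cH^0(I)\to\Delta_*\cJ^n$ whose kernel and cokernel are annihilated by $\fa^c$.
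\end{defn}

\begin{prop}\label{prop:criterion}
For each $c$ there is an $n_0$ such that, for $n\geq n_0$, every kernel $I$ which is $c$-close to $\cJ^n$ is the fiber of the unit of an associative algebra $M$ in $\QCoh(Y\times Y)$. This algebra is a square-zero extension of $\Delta_*(\cO/\cJ^a)$ for some $a$, and it is supported on $V(\cJ)\times V(\cJ)$.
\end{prop}

\begin{proof}
The constants $e_1,e_2,c_1,t$ below depend on $Y$, $\cJ$ and $c$, but not on $n$ or $I$.

By Lemma \ref{lem:AR} for $P=\Delta_*\cO_Y$, there is an $e_1$ such that, for $n\geq e_1$, the composition
\[
(\tau_{>0}I)[-1]\to\tau_{\leq0}I\to\cH^0(I)\to\Delta_*\cJ^n\to\Delta_*\cJ^{n-e_1}
\]
is zero. Put $a=n-e_1$. The map $\tau_{\leq0}I\to\Delta_*\cJ^a$ therefore extends to $I$, and we get a triangle
\begin{equation}\label{eqn:Q}
I\to\Delta_*\cJ^a\xrightarrow{q}Q.
\end{equation}
The long exact sequence of cohomology shows that $Q$ is $c_1$-small, with $c_1=2c+e_1+1$.

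By Lemma \ref{lem:AR} again, there is an $e_2$ such that $q$ vanishes on $\Delta_*\cJ^{a+e_2}$. So $q$ factors through a map
\[
v:\Delta_*P\to Q,\qquad P:=\cJ^a/\cJ^{a+e_2}.
\]
The sheaf $\Delta_*P$ is annihilated by $\fa^{e_2}$. By Lemma \ref{lem:thickening}, we may assume that $v$ is pushed forward from $V(\fa^t)$.

Now take $n_0=e_1+\max(e_2,t)$, so that $a\geq e_2$ and $a\geq t$. Let $\Lambda=\cO/\cJ^a$ and $\Lambda'=\cO/\cJ^{a+e_2}$. The first inequality says that $P$ is a $\Lambda$-module. The second says that $V(\fa^t)\subset V(\cJ^a)\times V(\cJ^a)$. Complexes on this product are the same as bimodules over the algebra $\Delta_*\Lambda$ in $\QCoh(Y\times Y)$. Thus $v$ is a map of $\Delta_*\Lambda$-bimodules.

Let $\tilde\Lambda$ be the commutative dg algebra $[P\hookrightarrow\Lambda']$ in degrees $-1$ and $0$. It is quasi-isomorphic to $\Lambda$, and it surjects onto the trivial square-zero extension $\Lambda\oplus P[1]$. The preimage of $\Lambda$ under this surjection is $\Lambda'$, so $\Lambda'$ is the homotopy fiber product $\tilde\Lambda\times_{\Lambda\oplus P[1]}\Lambda$. The bimodule map $v$ induces a map of trivial square-zero extensions $\Delta_*\Lambda\oplus\Delta_*P[1]\to\Delta_*\Lambda\oplus Q[1]$. We use it to define an algebra
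\[
M:=\Delta_*\tilde\Lambda\times_{\Delta_*\Lambda\oplus Q[1]}\Delta_*\Lambda .
\]

By construction there is an algebra map $\Delta_*\Lambda'\to M$ over $\Delta_*\tilde\Lambda\simeq\Delta_*\Lambda$. On the fibers of the two projections to $\Delta_*\Lambda$ it induces $v$. The unit of $M$ is the composition $\Delta_*\cO\to\Delta_*\Lambda'\to M$. Its fiber is therefore the fiber of $\Delta_*\cJ^a\to\Delta_*P\xrightarrow{v}Q$, which is $I$ by \eqref{eqn:Q}. Finally $M$ is an extension of $\Delta_*\Lambda$ by $Q$, which gives the claim about its support.
\end{proof}

\subsection{Long window shifts are spherical twists}\label{subsect:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The projection $\rho:\tilde Y\to Y_-$ is proper, and is an isomorphism over $U$. So the sheaves $\cJ_m=\rho_*\cO(-mD)$ are ideals in $\cO_{Y_-}$, and for $m>0$ their zero set is $Y_-\setminus U$. By Definition \ref{def:wall}(1), the algebra $\bigoplus_m\cJ_m$ is finitely generated. Choose $r>0$ with $\cJ_{rn}=\cJ_r^n$ for all $n$. Put $\cJ=\cJ_r$, and let $\fa$ be the corresponding ideal on $Y_-\times Y_-$.

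Let $K$ and $K'$ be the kernels of $\psi$ and $(\psi')^{-1}$. On $Y_-\times Y_+\times Y_-$ put $\cK=p_{12}^*K\otimes^Lp_{23}^*K'$, and write $\cL$ also for $p_1^*\ell^{-1}\otimes p_2^*\ell$. The kernel of $(\psi')^{-1}\psi^{(N)}$ is
\[
I_N=Rp_{13*}(\cK\otimes\cL^N).
\]
We claim that there is a $c$ such that for all large $N$, the kernel $I_N$ is $c$-close to $\cJ^{n(N)}$, where $n(N)\to\infty$.

The complex $\cK$ is bounded and coherent, and is supported on the triple fiber product over $Y_0$. Its restriction to $U^3$ is the pushforward of $\cO_U$ along the small diagonal. The small diagonal extends to a finite morphism $\delta:\tilde Y\to Y_-\times Y_+\times Y_-$. Since the support of $D$ is $\tilde Y\setminus U$, adjunction gives a map from $\cH^0(\cK)$ to $\bigcup_b\delta_*\cO(bD)$. By coherence it factors through a map
\[
\theta:\cH^0(\cK)\to\delta_*\cO(bD)
\]
for some $b$. This map is an isomorphism over $U^3$.

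The finitely many coherent sheaves $\ker\theta$, $\operatorname{coker}\theta$ and $\cH^j(\cK)$ with $j\neq0$ are supported over $V(\fa)$. They are therefore annihilated by one power $\fa^{c_0}$. So are the direct images under $p_{13}$ of all their twists by $\cL^N$. We choose $c_0$ large enough that $\cK$ also lies in degrees $[-c_0,c_0]$.

Let $H$ be a coherent sheaf supported on the triple fiber product. Serre vanishing gives $R^jp_{13*}(H\otimes\cL^N)=0$ for $j>0$ and $N\gg0$. To see this for stacks, one pushes forward to the coarse space of $Y_+$, which is exact, and treats separately the residue classes of $N$ modulo the power of $\ell$ which descends. So for $N\gg0$ we have
\[
\cH^j(I_N)=p_{13*}(\cH^j(\cK)\otimes\cL^N),
\]
and $\theta$ induces a map $\cH^0(I_N)\to\Delta_*\cJ_{N-b}$ whose kernel and cokernel are annihilated by $\fa^{c_0}$. For $n=\lfloor(N-b)/r\rfloor$ we have $\cJ^{n+1}\subset\cJ_{N-b}\subset\cJ^n$. This proves the claim, with $c=c_0+1$.

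By Proposition \ref{prop:criterion}, for all large $N$ the kernel $I_N$ is the fiber of the unit of an algebra $M$ of the stated form. Since $I_N$ is invertible, Lemma \ref{lem:monad} gives a conservative spherical functor $S$ with twist $I_N^{-1}=(\psi^{(N)})^{-1}\psi'$. Its source is generated by free modules, and these are supported on $V(\cJ)$.
\end{proof}

\begin{cor}\label{cor:mutation}
Let $\psi$ extend the identity of $U$, and let $N\gg0$. There are decompositions \eqref{eqn:periodic} and identifications $\cB\simeq\D^b(Y_-)$, $\cB'\simeq\D^b(Y_+)$ under which $\lmut_\cA=\psi$ and $\lmut_{\cA'}=(\psi^{(N)})^{-1}$. The functor $i_\cB^Li_\cA$ is conservative and supported on $Y_-\setminus U$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:HLS} to the functor given by Theorem \ref{thm:main} for $\psi'=\psi$. Identify $\cB'$ with $\D^b(Y_+)$ by means of $\psi\circ\lmut_\cA^{-1}$.
\end{proof}

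We also get a version of Segal's theorem which respects supports.

\begin{cor}
Suppose that some equivalence $\psi:\D^b(Y_-)\to\D^b(Y_+)$ extends the identity of $U$. Then every autoequivalence $g$ of $\D^b(Y_-)$ extending the identity of $U$ has the form $T_{S_1}^{-1}T_{S_2}$, for spherical functors $S_1,S_2$ supported on $Y_-\setminus U$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $\psi'=\psi$ and with $\psi'=\psi g$, using the same $N$.
\end{proof}

\begin{ex}\label{ex:atiyah}
Theorem \ref{thm:main} can fail for $N=1$, even when $\psi'=\psi$. Let $Y_-$ be the total space of $\cO(-1)^{\oplus2}$ over $C=\mathbb P^1$, let $Y_+$ be its flop, and let $\ell$ have degree $-1$ on $C$. Let $\psi_0$ be a window equivalence. By \cite[Proposition 3.4]{HLS}, its window shift of length one is $T_B$, where $B$ is a line bundle on $C$. The equivalence $\psi=\psi_0T_B$ extends the identity of $U=Y_-\setminus C$. Its window shift of length one is $T_{B'}^{-1}T_B^2$, where $B'=B\otimes\ell$.

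Suppose that this is the twist of a functor supported on $C$. Then there is a map $T_{B'}\to T_B^2$ which is an isomorphism over $U$. Composing with $s_{B'}$ gives a map $\sigma:\id\to T_B^2$. It is an isomorphism over $U$, and it vanishes on the object $B'$ because $s_{B'}$ does.

For the spherical object $B$, the last group in \eqref{eqn:sections} is $\Ext^{-2r}(B,B)=0$. So $\sigma=T_Bs_B\circ s_B\circ h$ for a regular function $h$. This function is invertible on $U$, and hence everywhere. The fiber of $\sigma$ therefore takes values in the thick subcategory generated by $B$. Since $\sigma$ vanishes on $B'$, that subcategory contains $B'$. This is impossible, because there is a line bundle $V$ with $\RHom(V,B)=0$ and $\RHom(V,B')\neq0$.
\end{ex}

\section{Factorizations of spherical twists}\label{sect:factor}

In this section $\cG$ has a classical generator, and $S:\cA\to\cG$ is a spherical functor with cotwist $F$ and twist $T$.

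A \emph{factorization} of $S$ is a sequence of spherical functors $S_i:\cA_i\to\cG$, $1\leq i\leq n$, for which some isomorphism $T\simeq T_{S_1}\cdots T_{S_n}$ carries $s_S$ to the product $s_{S_1}\cdots s_{S_n}$. It is \emph{reduced} if no $S_i$ annihilates a nonzero orthogonal direct summand of $\cA_i$. We consider each $S_i$ up to equivalence of its source.

We call a decomposition $\cA=\sod{\cA_1,\dots,\cA_n}$ \emph{compatible} if $\cA=\sod{F(\cA_{>j}),\cA_{\leq j}}$ for every $j$. For $n=2$, \cite[Theorem 4.14]{HLS} states that the restrictions of $S$ to the factors of a compatible decomposition are spherical, and that their twists compose to $T$. The following is a converse.

\begin{thm}\label{thm:factor}
Assume that
\begin{enumerate}
\item[(a)] $\Ext^i(\id,F^r)=0$ for all $i\leq0$ and $r\geq1$, and
\item[(b)] some power $(F[-1])^p\to\id$ of the connecting map $F[-1]\to\id$ is zero.
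\end{enumerate}
Then restricting $S$ to the factors is a bijection from compatible semiorthogonal decompositions of $\cA$ to reduced factorizations of $S$.
\end{thm}

We will use (b) in the following form. The cone of $(F[-1])^p\to\id$ is an iterated extension of the functors $S^RS(F[-1])^j$, and by (b) it has $\id$ as a summand. Hence
\begin{equation}\label{eqn:thick}
\Ind\cA\ \text{ is the thick subcategory generated by }\ S^R(\Ind\cG).
\end{equation}
In particular $S$ is conservative on $\Ind\cA$. So $S^L(\cG)$ classically generates $\cA$, and $\cA$ has a generator.

\subsection{Directed decompositions}

A decomposition $\cA=\sod{\cA_1,\dots,\cA_n}$ is \emph{directed} if $\RHom(a,a')\to\RHom(Sa,Sa')$ is an isomorphism whenever $a\in\cA_i$, $a'\in\cA_j$ and $i<j$. Equivalently, $\RHom(\cA_i,F\cA_j)=0$ for $i<j$.

Given functors $S_i:\cA_i\to\cG$, form a dg category whose objects are those of all the $\cA_i$. The morphisms from $a\in\cA_i$ to $a'\in\cA_j$ are $\cA_i(a,a')$ if $i=j$, are $\cG(S_ia,S_ja')$ if $i<j$, and are zero if $i>j$. Its pretriangulated hull, with the evident functor to $\cG$, is the \emph{gluing} of the $S_i$. A functor with a directed decomposition is equivalent to the gluing of its restrictions: one discards the acyclic complexes of backward morphisms and applies $S$ to the forward ones. The main theorem of \cite{Ba1} says that the gluing of two spherical functors is spherical. By induction the same holds for any finite number.

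\begin{lem}\label{lem:directed}
Let $\cA=\sod{\cA_1,\dots,\cA_n}$, and put $S_i=S|_{\cA_i}$.
\begin{enumerate}
\item If the decomposition is directed and each $S_i$ is spherical, then the decomposition is compatible and the $S_i$ form a factorization of $S$.
\item If $\cA$ has a generator and the decomposition is compatible, then it is directed and each $S_i$ is spherical.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The restrictions of $S$ to $\cA_{\leq j}$ and $\cA_{>j}$ are gluings, so they are spherical. We may therefore assume $n=2$. Write $i_1,i_2$ for the inclusions.

By directedness $i_1$ has a right adjoint, with $i_1^Ri_2=S_1^RS_2$. So $\cA=\sod{\cA_1^\perp,\cA_1}$, and $i_2^R:\cA_1^\perp\to\cA_2$ is an equivalence. The functor $F$ maps $\cA_2$ into $\cA_1^\perp$, and $i_2^RFi_2=F_{S_2}$ is an equivalence. Hence $F(\cA_2)=\cA_1^\perp$, which is compatibility.

Apply $S$ to the triangle $i_2S_2^R\to S^R\to i_1i_1^LS^R$. The counit of $S$ restricts to the counit of $S_2$. We obtain a map from the resulting triangle to $S_2S_2^R\to\id\to T_{S_2}$, with third component $\varepsilon:S_1i_1^LS^R\to T_{S_2}$. For $a\in\cA_1$ and $x\in\cG$, this gives a map of triangles
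\[
\begin{array}{ccccc}
\RHom(a,S_2^Rx)&\to&\RHom(a,S^Rx)&\to&\RHom(a,i_1^LS^Rx)\\
\downarrow&&\downarrow&&\downarrow\\
\RHom(Sa,S_2S_2^Rx)&\to&\RHom(Sa,x)&\to&\RHom(Sa,T_{S_2}x).
\end{array}
\]
The first vertical map is an isomorphism by directedness, and the second by adjunction. So the third is an isomorphism. This identifies $i_1^LS^R$ with $S_1^RT_{S_2}$, and $\varepsilon$ with the counit of $S_1$. Hence $T\simeq\Cone(\varepsilon)\simeq T_{S_1}T_{S_2}$, and $s_S$ is the composition $\id\to T_{S_2}\to T_{S_1}T_{S_2}$.

(2) Directedness is immediate. By \cite[Theorem 4.14]{HLS}, the restriction of $S$ to $\cA_{\leq j}$ is spherical. Its cotwist is $i^RFi$, where $i$ is the inclusion of $\cA_{\leq j}$. Since $i^R$ annihilates $F(\cA_{>j})$, we have
\[
i^RF(\cA_j)=i^RF(\cA_{\geq j})=i^R(\cA_{<j}^\perp)=\cA_{<j}^\perp\cap\cA_{\leq j}.
\]
As $\cA_{<j}$ is right admissible, the decomposition $\cA_{\leq j}=\sod{\cA_{<j},\cA_j}$ is compatible. A second application of the same theorem shows that $S_j$ is spherical.
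\end{proof}

\subsection{All factorizations come from decompositions}

We must compare $S$ with the gluing of an arbitrary factorization. Nothing is known in advance about the source of that gluing, and the glued functor might have a kernel. The obstruction argument below is modeled on \cite{Sei}, and \eqref{eqn:thick} allows us to split off the kernel.

\begin{lem}\label{lem:compare}
Assume (a) and (b).
\begin{enumerate}
\item Let $S':\cA'\to\cG$ be spherical, with $(T_{S'},s_{S'})\simeq(T,s_S)$. Then there is an orthogonal decomposition $\cA'\simeq\cA\oplus\cK$ under which $S'\simeq(S,0)$.
\item An autoequivalence $\alpha$ of $\cA$ with $S\alpha\simeq S$ is isomorphic to the identity.
\end{enumerate}
\end{lem}

\begin{proof}
Choose models in which $S^L$ and $S'^L$ are dg functors. Let $\cM$ be the dg category with the objects of $\cG$ and with morphisms $\cA(S^Lx,S^Ly)$. Define $\cM'$ in the same way from $S'$. As $\cG$-bimodules, these represent $SS^L$ and $S'S'^L$. Replace $\cM$ by a quasi-equivalent semi-free extension of $\cG$. Then $J=\cM/\cG$ and its tensor powers $J^r$ over $\cG$ are semi-free bimodules. By \eqref{eqn:unit}, $J$ represents $T^{-1}[1]$, so $JS\simeq SF^{-1}$. Condition (a) now gives
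\begin{equation}\label{eqn:vanish}
\Ext^i(J^r,SS^L)\simeq\Ext^i(J^rS,S)\simeq\Ext^i(\id,S^RSF^r)=0\qquad(i\leq0,\ r\geq1).
\end{equation}

(1) By \eqref{eqn:unit}, the fibers of $\cG\to\cM$ and $\cG\to\cM'$ are isomorphic over $\cG$. Since $J$ is semi-free, this yields a quasi-isomorphism of bimodules $\phi_1:\cM\to\cM'$ which commutes strictly with the maps from $\cG$.

We extend $\phi_1$ to an $A_\infty$-functor whose higher components are bimodule maps $\phi_r:J^r\to\cM'$ of degree $1-r$. Suppose that $\phi_1,\dots,\phi_{r-1}$ have been constructed. The next equation has the form
\[
(\mathrm d\phi_r)(x_1,\dots,x_r)=\sum_j\pm\phi_{r-1}(\dots,x_jx_{j+1},\dots)+\sum_j\pm\phi_j(x_1,\dots,x_j)\,\phi_{r-j}(x_{j+1},\dots,x_r).
\]
The right side is a bimodule map on the $r$th tensor power of $\cM$ over $\cG$, and it is a cocycle by the preceding equations. If one argument is an identity, its two possibly nonzero terms cancel. So it is a cocycle of degree $2-r$ in $\Hom^\bullet(J^r,\cM')$. It is exact by \eqref{eqn:vanish}, and thus $\phi_r$ exists.

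We obtain a quasi-equivalence $\cM\simeq\cM'$ under $\cG$. Let $\cA^\circ\subset\cA'$ be the thick subcategory generated by $S'^L(\cG)$. We then have an equivalence $\cA\simeq\cA^\circ$ which identifies $S^L$ with $S'^L$, and hence $S$ with $S'|_{\cA^\circ}$. The functor $S'^R\simeq S'^LT_{S'}[-1]$ takes values in $\cA^\circ$, so it is identified with $S^R$.

The subcategory $\Ind\cA^\circ\subset\Ind\cA'$ is right admissible, and its right orthogonal is the kernel of $S'$. This kernel is also left orthogonal to $S'^R(\Ind\cG)$. By \eqref{eqn:thick}, it is then left orthogonal to all of $\Ind\cA^\circ$. So $\Ind\cA'$ is the orthogonal sum of $\Ind\cA^\circ$ and $\ker S'$. Passing to compact objects proves (1).

(2) Compute $\RHom(\id,\alpha)$ using the normalized bar resolution of $\cM$ relative to $\cG$, whose terms are $\cM\otimes_\cG J^r\otimes_\cG\cM[r]$. The result has a complete filtration with graded pieces $\RHom(J^r[r],S\alpha S^L)$ for $r\geq0$. The piece with $r=0$ is $\RHom(S^L,\alpha S^L)$, and it contains an isomorphism because $S\alpha\simeq S$. The obstructions to lifting this isomorphism lie in $\Ext^{1-r}(J^r,SS^L)$ for $r\geq1$, and these vanish by \eqref{eqn:vanish}. We get a map $\id\to\alpha$ which is an isomorphism on the generators $S^L(\cG)$, and hence everywhere.
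\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
By Lemma \ref{lem:directed}, a compatible decomposition gives a factorization. It is reduced because $S$ is conservative.

Conversely, let $S':\cA'\to\cG$ be the gluing of a reduced factorization. It is spherical, and Lemma \ref{lem:directed}(1) shows that $(T_{S'},s_{S'})\simeq(T,s_S)$. By Lemma \ref{lem:compare}(1), $\cA'=\cA\oplus\cK$ with $S'=(S,0)$. Each factor $\cA_i\subset\cA'$ is thick, so it is the orthogonal sum of $\cA_i\cap\cA$ and $\cA_i\cap\cK$. The second summand is zero because the factorization is reduced. Hence $\cK=0$ and $\cA=\sod{\cA_1,\dots,\cA_n}$. This decomposition is compatible by Lemma \ref{lem:directed}(1).

Finally, suppose that two compatible decompositions give the same factorization. Each of them identifies $S$ with the gluing of that factorization. So some autoequivalence $\alpha$ with $S\alpha\simeq S$ carries one decomposition to the other, and they coincide by Lemma \ref{lem:compare}(2).
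\end{proof}

\subsection{Factorizations of balanced window shifts}

We now adopt the setting of \cite[Section 3]{HLS}. Thus $X$ is smooth, the wall crossing is balanced with one stratum $\Sigma^\pm$ on each side, and $\omega_X|_Z$ has weight zero for $\lambda^+=(\lambda^-)^{-1}$. We assume that $X$ and $Z/L$ are connected, that both quotients are nonempty, and that $\lambda^+$ is injective. Write $Y=X^{ss}_-/G$. Let $c_\pm\geq1$ be the codimension of $\Sigma^\pm$, and let $\kappa_\pm=\det(N_{\Sigma^\pm}X)|_Z$, which has $\lambda^\pm$-weight $-\eta$. Put $m=c_++c_--1$.

Let $\cC\subset\D^b(X/G)$ consist of the complexes whose restriction to $Z$ has $\lambda^+$-weights in $[w,w+\eta]$. By \cite[Section 3.2]{HLS}, it has decompositions \eqref{eqn:periodic} in which $\cA$ and $\cA'$ are the objects supported on $\Sigma^+$ and $\Sigma^-$. These are the images of fully faithful functors $\iota^+$ from $\D^b(Z/L)_w$ and $\iota^-$ from $\D^b(Z/L)_{w+\eta}$. The categories $\cB$ and $\cB'$ are defined by the weight intervals $(w,w+\eta]$ and $[w,w+\eta)$. The associated spherical functor is $f_w$, and its twist is $\Phi_w$.

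\begin{prop}\label{prop:cotwist}
The cotwist of $f_w$ is $(\kappa_+\otimes\kappa_-)[-m]\otimes-$, and $f_w$ satisfies the hypotheses of Theorem \ref{thm:factor}.
\end{prop}

\begin{proof}
By \cite[Lemma 2.3]{HLS}, with the shift noted in \cite{Do}, the left adjoints of $\iota^+$ and $\iota^-$ take the weight $w$ and weight $w+\eta$ parts of the restriction to $Z$, and $(\iota^\pm)^R=(\iota^\mp)^L\otimes\kappa_\pm[-c_\pm]$. So $(\iota^\pm)^R\iota^\mp$ is tensor product with $\kappa_\pm[-c_\pm]$. The formula for the cotwist follows from Theorem \ref{thm:HLS}.

Let $V$ be a line bundle of weight zero on $Z/L$. For endofunctors of $\D^b(Z/L)_w$, the group $\Ext^i(\id,V\otimes-)$ is a summand of $\Ext^i(\Delta_*\cO,\Delta_*V)$ on $Z/L\times Z/L$. The diagonal is affine, so both kernels are sheaves, and the group vanishes for $i<0$. Since $m\geq1$, this proves (a).

The group also vanishes for $i>4\dim Z+1$. Indeed, $\Delta_*\cO$ is a countable union of coherent subsheaves. Since $Z$ is smooth and $L$ is reductive, $\Ext$ groups from a coherent sheaf to a quasicoherent one vanish above degree $4\dim Z$. The map $(F[-1])^p\to\id$ lies in such a group with $i=p(m+1)$, which proves (b).
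\end{proof}

For spherical objects, the condition on natural transformations can usually be dropped. Let $R=H^0(Y,\cO_Y)$. This is a finitely generated normal domain, and $Y\to\Spec R$ is proper.

\begin{thm}\label{thm:objects}
Suppose that $Y$ has trivial generic stabilizer, and that $\Phi_w\simeq T_{B_1}\cdots T_{B_n}$ for spherical objects $B_1,\dots,B_n$, with $n\geq1$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\dim\Spec R\geq2$;
\item[(ii)] $Y$ is proper, $m\geq2$, and no $B_i$ has support equal to $Y$.
\end{enumerate}
Then there is a compatible full exceptional collection $\D^b(Z/L)_w=\sod{A_1,\dots,A_n}$, unique up to isomorphism, with $f_w(A_i)\simeq B_i$.
\end{thm}

\begin{proof}
Let $s=s_{f_w}$, and let $s':\id\to\Phi_w$ correspond to $s_{B_1}\cdots s_{B_n}$. By Theorem \ref{thm:factor}, it suffices to show that $s$ and $s'$ differ by a unit of $R$.

Let $Y^\circ$ be the complement of the supports of the $B_i$. The map $s'$ is an isomorphism over $Y^\circ$. In case (ii), $Y^\circ$ is nonempty. In case (i), each $B_i$ is supported over finitely many points of $\Spec R$, because $\End(B_i)$ is finite dimensional. So $H^0(Y^\circ,\cO)=R$ in this case, by normality.

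For a line bundle $V$ on $Y$ we have $\Hom(\id,V\otimes-)=H^0(Y,V)$. This holds because the generic stabilizer is trivial, so that the underived pullback $\Delta^*\Delta_*\cO_Y$ is the sum of $\cO_Y$ and a torsion sheaf.

Suppose first that $m\geq2$. Then $\Ext^1(f_w,f_wF)=\Ext^1(\id,f_w^Rf_wF)=0$ by the proof of Proposition \ref{prop:cotwist}. So \eqref{eqn:sections} gives $s'=s\circ h$ for some $h\in R$. Evaluating on $\cO_Y$ shows that $h$ is invertible on $Y^\circ$. In both cases (i) and (ii) it follows that $h$ is a unit.

Now suppose that $m=1$, so that both strata are divisors and we are in case (i). For $z\in Z$, the nonzero weights of $\lambda^+$ on $T_zX/\mathfrak gz$ are $\pm\eta$. Let $X'$ be the fixed locus of $\lambda^+(\mu_\eta)$. Then $G\times X'\to X$ is a submersion at $(1,z)$, so a general point of $X$ is fixed by a conjugate of $\lambda^+(\mu_\eta)$. Hence $\eta=1$.

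For $x\in\cB$, it follows that $x(\Sigma^+)$ lies in $\cB'$ and that the fiber of $x\to x(\Sigma^+)$ lies in $\cA$. This map is therefore the left mutation. So $\Phi_w=\cO(E)\otimes-$, where $E\subset Y$ is the prime divisor cut out by $\Sigma^+$, and $s$ is the canonical section of $\cO(E)$.

The map $s'$ is another section of $\cO(E)$, and its divisor $E'$ is disjoint from $Y^\circ$. So $h=s/s'$ lies in $R$, and $E=E'+\operatorname{div}(h)$. If $E'$ were zero, then $s'$ would be an isomorphism. The gluing $S'$ of the $B_i$ would then satisfy $S'S'^R=0$, and hence $S'=0$, contrary to $n\geq1$. Since $E$ is prime, we conclude that $E'=E$ and $h$ is a unit.
\end{proof}

\begin{cor}\label{cor:bijection}
Suppose that $Y$ has trivial generic stabilizer and $\dim\Spec R\geq2$. Suppose also, as in \cite[Section 4.2]{HLS}, that $\omega_{X/G}|_Z$ is trivial and that Serre duality holds for $Z/L$. Then $f_w$ gives a bijection between isomorphism classes of full exceptional collections in $\D^b(Z/L)_w$ and of nonempty sequences of spherical objects whose twists compose to $\Phi_w$. Mutations of collections correspond to Hurwitz moves $(B,B')\mapsto(T_BB',B)$.
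\end{cor}

\begin{proof}
Here $\kappa_+\otimes\kappa_-\simeq\omega_{Z/L}$, by the proof of \cite[Proposition 4.11]{HLS}. So the cotwist is a shift of the Serre functor, and every full exceptional collection is compatible. The bijection follows from Theorems \ref{thm:factor} and \ref{thm:objects}. For consecutive objects $A,A'$ of a collection, directedness gives $f_w(\lmut_AA')\simeq T_{f_w(A)}f_w(A')$.
\end{proof}

\begin{ex}\label{ex:fano}
Let $E=\{s_E=0\}$ be a smooth connected divisor in a smooth projective-over-affine variety $Y$. Let $\mathbb G_m$ act with weights $(1,-1,0)$ on the conic bundle $\{xy=s_Ez^2\}$ over $Y$. This gives a balanced wall crossing in which both quotients are $Y$, the critical locus is $E$, and $\Phi_w=\cO(E)\otimes-$.

Take $E$ to be a Fano manifold of positive dimension, embedded as the zero section in the total space $Y$ of $\omega_E$. Corollary \ref{cor:bijection} says that tensor product with $\omega_E$ on $Y$ is a composition of twists by spherical objects if and only if $E$ has a full exceptional collection. If $E$ is a del Pezzo surface, its full exceptional collections are all related by mutations and shifts \cite{KO}. So in that case any two such factorizations are related by Hurwitz moves.
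\end{ex}

\begin{ex}\label{ex:K3}
Let $Y$ be an elliptic K3 surface with a fiber $C_1+C_2$ of type $I_2$, and apply the construction above to a smooth fiber $E$. Tensor product with $\cO(C_i)$ is a composition of two spherical twists, by \cite[Corollary 4.13]{HLS} for the wall crossing attached to $C_i$. Since $\cO(E)\simeq\cO(C_1+C_2)$, the window shift $\Phi_w$ is a composition of four. But $\D^b(E)$ has no exceptional objects. Here $\dim\Spec R=0$, and deleting another smooth fiber gives an example with $\dim\Spec R=1$. So the bound in Theorem \ref{thm:objects}(i) cannot be lowered.
\end{ex}

\begin{rem}
When $Y$ is proper and $m\geq2$, the proof of Theorem \ref{thm:objects} applies whenever $s'\neq0$. We do not know whether a factorization into twists by spherical objects can have $s'=0$.
\end{rem}

\end{document}
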